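# Predictive Solutions for Faster Linear Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions are known to speed up algorithms for flows and matchings. Davies, Moseley, Vassilvitskii and Wang asked whether they can do the same for general linear programs, and we show that they can. From a predicted solution with error $\eta$, for instance one that is wrong in $\eta$ coordinates, any linear program can be solved with polynomial work in parallel depth $\widetilde O(\eta)$ per bit of accuracy. The best known depth without a prediction grows as the square root of the rank. We also give a warm-start from a predicted basis, and a sequential algorithm that needs only polylogarithmically many linear systems per bit when a primal-dual prediction has small error.

## 1 Introduction

Linear programs (LPs) often arrive in sequences, and an old solution or a learned model supplies a guess for the next optimum. Starting a solver from such a guess is called a **warm-start**.

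For combinatorial LPs, the value of a good guess can be proved. Davies et al. [2023] showed that a predicted flow at $\ell_1$ distance $\eta$ from a maximum flow can be repaired with $O(\eta)$ path computations, whatever the size of the network. They closed their paper by asking for algorithms that use predictions to solve general LPs.

The standard methods do not supply such a guarantee. We know of no efficient pivot rule whose number of pivots is bounded in terms of the distance to the optimal basis. Warm-start bounds for interior point methods need a perturbation that is small relative to the conditioning of the instance, and one badly predicted coordinate can void them.

This leads to our question: can the number of iterations needed to solve an arbitrary LP be governed by the prediction error in place of the dimension? We show that it can, with no assumption on the constraint matrix or on the feasibility of the prediction.

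### 1.1 Our contributions

Consider an LP $\min\{c^\top x: Ax=b,\ x\ge0\}$ with finite optimal value $\mathrm{OPT}$, where $A\in\mathbb R^{m\times n}$ has rank $m$. An **optimal pair** $(x^*,s^*)$ consists of an optimal solution and an optimal dual slack. We measure errors coordinate by coordinate, using

$$\mathrm{rel}(\alpha,\beta)=\frac{|\alpha-\beta|}{\max\{\alpha,\beta\}}\in[0,1]\qquad(\alpha,\beta\ge0,\quad \mathrm{rel}(0,0)=0).$$

A **solve** is one linear system in $ADA^\top$ with $D$ positive diagonal, as in one interior point step. A **round** is $n$ independent solves or one matrix product. It takes polynomial work and $O(\log^2n)$ depth.

**Warm-starting general linear programs.** Our main result needs only a primal prediction, and it allows degeneracy and multiple optima. We write $x^-$ for the negative part of $x$.

**Theorem 1.** *Let $\widehat x\ge0$, $\eta,R\ge1$ and $\varepsilon\in(0,\frac12]$ be given. Suppose some optimal pair has entries at most $R$ and satisfies $\sum_j\mathrm{rel}(\widehat x_j,x^*_j)^2\le\eta$. Then Algorithm 1 deterministically finds $x$ with*

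$$Ax=b,\qquad \|x^-\|_1\le\varepsilon,\qquad c^\top x\le \mathrm{OPT}+\varepsilon$$

*in $O(\eta\log^2n\cdot\log(R/\varepsilon))$ rounds.*

This error is at most the number of wrong coordinates, however wrong they are. For integer vectors it is therefore at most the $\ell_1$ error used by Davies et al. It also lets every coordinate have relative error $\sqrt{\eta/n}$.

To our knowledge, the best previous depth bound for general LPs with polynomial work is the $\widetilde O(\sqrt m)$ per bit of Lee and Sidford [2014], with or without such a prediction. Theorem 1 improves on it whenever $\eta\le\sqrt m/\mathrm{polylog}(n)$. Even $\widehat x=0$ gives a new result: an LP with a $k$-sparse optimal solution can be solved in depth $\widetilde O(k\log(R/\varepsilon))$. This covers basis pursuit with an arbitrary matrix.

**Warm-starting from a basis.** One pivot can change every basic variable, so it is useful to predict only which variables are positive. Let $B^*$ be the set of variables that are positive in some optimal solution. It is the optimal basis of a nondegenerate LP, and in general it describes the optimal face. An optimal pair is **$(\sigma,R)$-strict** if $\sigma\le x^*_j+s^*_j\le R$ for all $j$, where $\sigma>0$.

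**Theorem 2.** *Let $\widehat B\subseteq[n]$, $k\ge1$, $\sigma$ and $R$ be given. Suppose $|\widehat B\triangle B^*|\le k$ and a $(\sigma,R)$-strict optimal pair exists. Then $B^*$ and $\mathrm{OPT}$ can be computed exactly and deterministically in $O(k^2\log^2n\cdot\log(2R/\sigma))$ rounds. So can the optimal solution, if it is unique.*

**Faster sequential warm-start.** Theorems 1 and 2 reduce depth, but they do not reduce total work. If the dual slack is predicted too, we can reduce the sequential running time.

**Theorem 3.** *Let $\widehat x,\widehat s\ge0$, $\zeta\ge1$, $\sigma$ and $R$ be given. Suppose some $(\sigma,R)$-strict optimal pair satisfies $\sum_j\big(\mathrm{rel}(\widehat x_j,x^*_j)+\mathrm{rel}(\widehat s_j,s^*_j)\big)\le\zeta$. Then, with high probability, $B^*$ can be found using $\widetilde O(\zeta^4\log(2R/\sigma))$ solves in total and $\widetilde O(\zeta^7n\log(2R/\sigma))$ further time.*

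For polylogarithmic $\zeta$, each bit thus costs about as much as one linear system.

### 1.2 Related work

Running-time guarantees from predictions are known for matchings [Dinitz et al., 2021], discrete convex minimization [Sakaue and Oki, 2022], maximum flow [Davies et al., 2023, 2024; Polak and Zub, 2024] and all-pairs shortest paths [Polak and Schmidt, 2026]. All of these use combinatorial structure.

For general LPs, Yildirim and Wright [2002] bound warm-started interior point iterations in terms of a data perturbation and condition numbers. Fan et al. [2023] and Parker et al. [2026] learn starting bases for the simplex method and evaluate them empirically. Without predictions, dense LPs can be solved in roughly matrix multiplication time [Cohen et al., 2019; arXiv:2612.24403], so Theorem 3 is of interest when solves are cheaper than that.

The closest theorem we know is due to Graur et al. [2023], who minimize a submodular function with a $k$-sparse minimizer in depth $\widetilde O(k^7)$ per bit. Maiti et al. [2023] parameterize zero-sum games by the support size of their equilibria and bound the number of matrix entries read. Their parameter corresponds to predicting the slack basis in Theorem 2.

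We build on several earlier ideas. Halving upper bounds on variables comes from Chubanov [2015]; see also Végh and Zambelli [2014]. Charging iterations to the growing weight of a small hidden set comes from Clarkson [1995]. Reweighted least squares for $\ell_1$ problems was analyzed by Daubechies et al. [2010] under a null space property, and by Ene and Vladu [2019] with polynomial dependence on the dimension. Entropy potentials for it appear in Straszak and Vishnoi [2016] and Bonifaci [2021]. Section 3 uses online gradient descent [Zinkevich, 2003]. Section 4 uses Peaceman–Rachford splitting [Lions and Mercier, 1979] and CountSketch [Charikar et al., 2002].

### 1.3 Organization and preliminaries

Section 2 proves Theorem 1 and discusses how to learn a prediction. Sections 3 and 4 prove Theorems 2 and 3.

**Model and notation.** We count exact arithmetic operations, including square roots. Linear systems have depth $O(\log^2n)$ [Csanky, 1976]. Products, quotients, minima, absolute values and $x^\pm=\max\{\pm x,0\}$ act coordinatewise. The notation $\widetilde O$ hides factors polylogarithmic in $n$ and in its argument. We assume $n\ge2$ and, without loss of generality, $\eta,k,\zeta\le n$. Throughout, $\delta=1/20$ and $C$ is a sufficiently large absolute constant.

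**Linear programs.** Let $\mathcal L=\{(x,s):Ax=b,\ s\in c+\mathrm{range}(A^\top)\}$. The optimal pairs are the nonnegative points of $\mathcal L$ with $x_js_j=0$ for all $j$. For points of $\mathcal L$,

$$(x-x')^\top(s-s')=0\qquad\text{and}\qquad c^\top x-\mathrm{OPT}=s^{*\top}x.\tag{1}$$

Given vectors $d>0$ and $r$, there is a unique point of $\mathcal L$ with $x+ds=r$, and one solve finds it. One solve also minimizes a linear function plus a positive diagonal quadratic subject to $Ax=b$.

Strict optimal pairs always exist, and each has $\mathrm{supp}(x^*)=B^*$ [Goldman and Tucker, 1956]. For integer data of encoding length $L$, one can take $R/\sigma=2^{O(L)}$.

## 2 Warm-start Linear Programming

Fix the optimal pair $(x^*,s^*)$ from the hypothesis of the theorem being proved. All our algorithms keep positive vectors $U,W$ whose products $U_jW_j$ share one value $\mu$. These bounds are **valid** if $x^*\le U$ and $s^*\le W$. Initially $U_j=W_j=2R$. A **phase** halves exactly one of $U_i$ and $W_i$, for every $i$ at once.

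**Proposition 4.** *Suppose the pair is $(\sigma,R)$-strict and the bounds stay valid. After $O(\log(2R/\sigma))$ phases, $B^*=\{j:U_j>W_j\}$.*

*Proof.* By then $\mu<\sigma^2$. If $j\in B^*$ then $U_j\ge\sigma>W_j$. Otherwise $W_j\ge\sigma>U_j$. ∎

It remains to decide which bound to halve. Within a phase we use the scaled variables $z=x/U$ and $w=s/W$, so that $z^*,w^*\in[0,1]^n$. Define

$$\psi_0(z)=\|z^-\|_1,\qquad \psi_i(z)=\sum_{j\ne i}z_j^-+\tfrac14\big(z_i-\tfrac12\big)^-\quad(i\in[n]).$$

Thus $\psi_i$ penalizes negative entries and offers a small reward for raising $z_i$. A **probe** for $i\in\{0,\dots,n\}$ returns a vector $z$ with $A(Uz)=b$ and

$$w^{*\top}z+\psi_i(z)\le\psi_i(z^*)+\delta.\tag{2}$$

By (1), $w^{*\top}z=(c^\top x-\mathrm{OPT})/\mu$, so the left side is known up to an additive constant.

Probes may return negative entries. To remove them we keep, for each $j$, a **repair vector** $v^j$ and a scalar $\tau_j\ge0$ with $Av^j=\tau_jb$. These play the role of the projection paths of Davies et al. For a point $x$, put

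$$\rho(x)=x+\sum_jx_j^-v^j,\qquad \tau(x)=1+\sum_jx_j^-\tau_j.$$

> **Algorithm 1: Warm-starting an LP with $\widehat x$**
>
> 1. Set $U_j=W_j=2R$, $v^j=0$ and $\tau_j=0$ for all $j$. Set $\mu=4R^2$.
> 2. While $\mu>\varepsilon$:
>    - Run the probes $i=1,\dots,n$ in parallel. Let $z^i$ be the result of probe $i$, and let $x^i=Uz^i$.
>    - For all $i$ simultaneously: if $z^i_i<\frac14$, halve $U_i$. Otherwise halve $W_i$ and set $(v^i,\tau_i)\leftarrow(\rho(x^i),\tau(x^i))/x^i_i$.
>    - Halve $\mu$.
> 3. Run probe $0$, obtaining $z$, and let $x=Uz$. Output $\rho(x)/\tau(x)$.

The prediction enters only through the probes, which we implement with Algorithm 2. That algorithm takes an affine space $\mathcal A\subseteq\mathbb R^n$, an objective $F(y)=f(y)+\|y\|_1$ with $f$ affine, predicted magnitudes $a\in[0,1]^n$, and an error bound $\eta$.

> **Algorithm 2: Reweighted least squares with slow decay**
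>
> 1. Set $\lambda=1/(C\eta\ln n)$, $T=\lceil C\lambda^{-1}\ln n\rceil$ and $p_j=a_j+1/n$.
> 2. Repeat $T+1$ times:
>    - Let $y$ minimize $f(y)+\sum_jy_j^2/(2p_j)$ over $\mathcal A$, and let $g=y/p$.
>    - Let $\gamma_j=\frac12(g_j^2-1)-\lambda(1-a_j/p_j)$.
>    - Let $u_j$ be $\gamma_j/4$ clipped to $[-\lambda,\frac14]$, and set $p_j\leftarrow p_j(1+u_j)$.
> 3. Output the iterate $y$ with the least value of $F$.

Weights may rise quickly but can fall only slowly. As a result, the few badly predicted coordinates can obstruct only a small fraction of the iterations.

### 2.1 Warm-start algorithm analysis

**Validity of algorithm.** We first show that Algorithm 1 is correct for any probes that satisfy (2).

**Lemma 5.** *Let $z^*,w^*\in[0,1]^n$ have disjoint supports, and let $z$ satisfy (2) for some $i\in[n]$. If $z_i<\frac14$, then $z^*_i\le\frac12$. If $z_i\ge\frac14$, then $w^*_i\le\frac12$ and*

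$$w^{*\top}z+\|z^-\|_1\le z_i/2.\tag{3}$$

*Proof.* Each term $w^*_jz_j+z_j^-$ is nonnegative. Suppose $z_i<\frac14$ and $z^*_i>\frac12$. Then $w^*_i=0$ and $\psi_i(z^*)=0$. The left side of (2) is at least $\frac14(\frac12-z_i)>\frac1{16}>\delta$, a contradiction.

Now let $z_i\ge\frac14$. We have $\psi_i(z^*)\le\frac18$ and $\psi_i(z)\ge\|z^-\|_1+\frac18-z_i/4$. So the left side of (3) is at most $\delta+z_i/4\le z_i/2$. It is also at least $w^*_iz_i$, which gives $w^*_i\le\frac12$. ∎

Hence the bounds stay valid. Inequality (3) also makes each new repair vector twice as good as the bound for the old one.

**Lemma 6.** *The output of Algorithm 1 satisfies the three conditions of Theorem 1.*

*Proof.* We claim that at the start of every phase, and at the end of the loop, $Av^j=\tau_jb$, $\tau_j\ge0$ and

$$s^{*\top}v^j+2R\,\|(v^j-e_j)^-\|_1\le W_j\qquad\text{for all }j.\tag{4}$$

This holds initially. Assume it holds now, and take $x=Uz$ with $Ax=b$. Then $A\rho(x)=\tau(x)b$ and $\tau(x)\ge1$. Since $\rho(x)-x^+=\sum_jx_j^-(v^j-e_j)$, we get

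$$s^{*\top}\rho(x)+2R\,\|(\rho(x)-x^+)^-\|_1\le s^{*\top}x+W^\top x^-=\mu\big(w^{*\top}z+\|z^-\|_1\big).\tag{5}$$

Suppose $z$ comes from probe $i$ and $z_i\ge\frac14$. By (3), the right side is at most $W_ix_i/2$. Replacing $x^+$ by the smaller vector $x_ie_i$ cannot increase the left side. Dividing by $x_i$ gives (4) for the new $v^i$ and the halved $W_i$. This proves the claim.

For probe $0$, the right side of (5) is at most $\delta\mu\le\varepsilon$. Replace $x^+$ by $0$ and divide by $\tau(x)\ge1$. The output $x'$ then satisfies $Ax'=b$ and

$$s^{*\top}x'+2R\,\|x'^-\|_1\le\varepsilon.$$

By (1), $c^\top x'\le\mathrm{OPT}+\varepsilon$. Since $s^{*\top}x'\ge-R\|x'^-\|_1$, also $\|x'^-\|_1\le\varepsilon/R\le\varepsilon$. ∎

**Running-time analysis.** The next lemma shows that $O(\eta\log^2n)$ solves suffice for a probe.

**Lemma 7.** *Let $1\le\eta\le2n$. Suppose $y^*\in\mathcal A$ and $q=|y^*|\in[0,1]^n$ satisfy $\sum_j\mathrm{rel}(a_j,q_j)^2\le\eta$. Then Algorithm 2 returns $y$ with $F(y)\le F(y^*)+\delta$.*

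*Proof.* Suppose instead that $F(y)>F(y^*)+\delta$ at all $T+1$ iterates. We drop the index $j$ when no confusion arises, and primes denote values at the next iterate.

For $\alpha\ge0$ and $p>0$, let $K(\alpha,p)=p-\alpha-\alpha\ln(p/\alpha)$, with $K(0,p)=p$. We use the standard bounds

$$\frac{(p-\alpha)^2}{2\max\{p,\alpha\}}\le K(\alpha,p)\le\frac{(p-\alpha)^2}{p},\qquad p\le2K(\alpha,p)+2\alpha,\tag{6}$$

where the last follows from the first. Define

$$G(y,p)=f(y)+\sum_j\Big(\frac{y_j^2}{2p_j}+\frac{p_j}2+\lambda K(a_j,p_j)\Big),\qquad\Gamma=G(y,p)-F(y^*).$$

Each iterate $y$ minimizes $G(\cdot,p)$, and $\gamma_j=-\partial G/\partial p_j$. At the first iterate, $\Gamma\le G(y^*,p)-F(y^*)\le n^2$. Since $y^2/(2p)+p/2\ge|y|$, our supposition gives

$$\Gamma>\delta+\lambda\sum K(a,p).\tag{7}$$

Let $S=\{j:\mathrm{rel}(a_j,q_j)>\frac12\}$, so $|S|\le4\eta$. Outside $S$, either $a=q=0$, or

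$$a/2\le q\le2a\qquad\text{and}\qquad (a-q)^2/\min\{a,q\}\le2\,\mathrm{rel}(a,q)^2.\tag{8}$$

Put $r_j=q_j$ for $j\notin S$ and $r_j=0$ for $j\in S$. If $p\le\lambda a$, then $\gamma>0$ and $p$ rises. So at all times $p\ge\lambda a/2$, and hence $r\le4p/\lambda$.

*Step 1: $\Gamma$ decreases.* Let $D=\sum p\gamma u$. The numbers $u$ and $\gamma$ have the same sign and $|u|\le|\gamma|/4$, so $D\ge4\sum pu^2$.

Keep $y$ fixed and replace $p$ by $p(1+u)$. Using $\ln(1+u)\ge u/(1+u)$, one summand of $G$ changes by at most

$$p\Big(-\gamma u+\big(\gamma+\tfrac12+\lambda\big)\frac{u^2}{1+u}\Big)\le-\tfrac12p\gamma u.$$

For $u>0$ the inequality follows from $(\gamma+1)u\le\gamma/2$. For $u<0$ it follows from $\gamma+\frac12+\lambda\le1+u$. Minimizing over $y$ again can only lower $G$, so

$$\Gamma'\le\Gamma-D/2.\tag{9}$$

*Step 2: an upper bound on $\Gamma$.* Optimality of $y$ gives $f(y)-f(y^*)=g^\top(y^*-y)$. Also $g_jy^*_j\le q_j(g_j^2+1)/2$. Therefore

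$$\Gamma\le\sum(q-p)\frac{g^2-1}2+\lambda\sum K(a,p)=\sum(q-p)\gamma+\lambda\sum\Big[K(a,p)+(q-p)\Big(1-\frac ap\Big)\Big].$$

The bracket is the tangent to the convex function $K(a,\cdot)$ at $p$, evaluated at $q$. Outside $S$ it is therefore at most $2\,\mathrm{rel}(a,q)^2$, by (6) and (8); it vanishes if $a=q=0$. On $S$ it equals $q-qa/p+a\ln(a/p)\le1+\ln(2/\lambda)$. The second sum thus contributes $O(\lambda\eta\ln(1/\lambda))$, and for large $C$,

$$\Gamma\le\sum(r-p)\gamma+\sum_{j\in S}\gamma_j^++\delta/4.\tag{10}$$

*Step 3: a second potential.* Let $\Psi=\sum K(r,p)$. We first compare it with $\Gamma$. Take $j\notin S$ with $a>0$, and let $\ell=\ln(p/a)$. Then

$$K(q,p)=K(a,p)+K(q,a)+(a-q)\ell,\qquad K(a,p)=a(e^\ell-1-\ell)\ge\tfrac a3\min\{\ell^2,|\ell|\}.$$

Since $|a-q|\le a$, we have $|(a-q)\ell|\le(a-q)^2/a+a\min\{\ell^2,|\ell|\}$. Hence $K(q,p)\le4K(a,p)+4\,\mathrm{rel}(a,q)^2$, and this is trivial if $a=q=0$. On $S$, (6) gives $K(0,p)\le2K(a,p)+2$. Summing and using (7),

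$$\lambda\Psi\le4\lambda\sum K(a,p)+12\lambda\eta\le4\Gamma.\tag{11}$$

Next, $u-\ln(1+u)\le u^2$ and $r\le4p/\lambda$ give

$$\Psi'-\Psi\le\sum(p-r)u+D/\lambda.\tag{12}$$

We bound the sum in (12) in two ways. In every iteration,

$$(p-r)u\le4\lambda K(r,p)+pu^2/\lambda.\tag{13}$$

The left side is positive in only two cases. If $p>r$ and $u>0$, it is at most $\lambda(p-r)^2/p+pu^2/\lambda$. If $p<r$ and $-\lambda\le u<0$, it equals

$$\frac{(r-p)^2}r|u|+\frac{(r-p)p}r|u|\le\frac{2\lambda(r-p)^2}r+\frac{pu^2}\lambda.$$

In both cases (6) gives (13).

Call an iteration **calm** if $\sum_{j\in S}\gamma_j^+\le\delta/4$. In a calm iteration, (10) and $\Gamma>\delta$ give $\Gamma/2\le\sum(r-p)\gamma$. Moreover,

$$(r-p)(\gamma-4u)\le16\,p\gamma u/\lambda.$$

Indeed, the left side is zero if $u$ is not clipped. It is at most $r\gamma\le4p\gamma/\lambda$ if $u=\frac14$, and at most $p|\gamma|$ if $u=-\lambda$. So in a calm iteration,

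$$\sum(p-r)u\le-\Gamma/8+4D/\lambda.\tag{14}$$

Let $V=\lambda\Psi+10\Gamma$. By (7) and (11), $10\delta<V\le14\Gamma$. Combining (9) and (12) with (13) or (14) gives

$$V'\le(1+4\lambda)V\ \text{ in every iteration},\qquad V'\le(1-\lambda/112)V\ \text{ in a calm iteration}.$$

*Step 4: almost all iterations are calm.* Suppose $J$ of the first $T$ iterations are not calm. In each of them, $\sum_{j\in S}u_j^+\ge\delta/16$. In every iteration, $\ln(1+u)\ge u^+/2-2\lambda$. Each $p_j$ starts at $1/n$ or more, and stays below $2n^2/\lambda+2$ by (6), (7) and (9). Following $\sum_{j\in S}\ln p_j$, we obtain

$$J\delta/32\le4\eta\ln(4n^3/\lambda)+8\lambda\eta T.$$

For large $C$ this gives $J\le T/1000$. At the last iterate, then, $V\le14n^2e^{-\lambda T/250}<10\delta$, a contradiction. ∎

*Proof of Theorem 1.* For probe $i$, substitute $y_j=z_j/2$ for $j\ne i$ and $y_i=(z_i-\frac12)/8$. Probe $0$ has no special coordinate. Then $\psi_i(z)=\|y\|_1-\sum_jy_j$. So the left side of (2) has the form $f(y)+\|y\|_1$ on the affine space given by $Ax=b$.

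Let $y^*$ correspond to $z^*$. Take $a_j=\min\{\widehat x_j,U_j\}/(2U_j)$ for $j\ne i$, and $a_i=0$. Since $x^*\le U$, truncating $\widehat x$ at $U$ increases no relative error. Thus $\sum_j\mathrm{rel}(a_j,|y^*_j|)^2\le\eta+1\le2\eta$. By Lemma 7, Algorithm 2 with error bound $2\eta$ is a probe, and it uses $O(\eta\log^2n)$ solves.

The $n$ probes of a phase run in parallel, and one matrix product updates all repair vectors. There are $O(\log(R/\varepsilon))$ phases. Lemmas 5 and 6 give correctness. ∎

If $\eta$ is unknown, try $\eta=1,2,4,\dots$ and keep the output with the least $c^\top x+2R\|x^-\|_1$. By the last paragraph of the proof of Lemma 6, the kept point is correct after the stated number of rounds, although this gives no stopping test. For robustness, the algorithm of Lee and Sidford can be run alongside.

### 2.2 Learning Solutions

Suppose instances $I$ are drawn from a distribution, and each has a designated optimal solution $x^*(I)$. Write $d(x,x')^2=\sum_j\mathrm{rel}(x_j,x'_j)^2$. One solved instance already predicts almost as well as the best fixed vector.

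**Proposition 8.** *For independent instances $I,I'$ and every $\widehat x\ge0$,*

$$\mathbb E\,d(x^*(I'),x^*(I))^2\le4\,\mathbb E\,d(\widehat x,x^*(I))^2.$$

*Proof.* For positive arguments, $\mathrm{rel}(\alpha,\beta)=1-e^{-|\ln\alpha-\ln\beta|}$. This is a concave increasing function of a metric that vanishes at zero. Also, $0$ is at distance $1$ from every positive number. So $\mathrm{rel}$ and $d$ are metrics. Apply the triangle inequality through $\widehat x$, and then $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$. ∎

The same proof applies to $|\widehat B\triangle B^*|^2$, which governs Theorem 2.

## 3 Warm-start from a Predicted Basis

A predicted basis gives no values, so $x^*$ may be far from every vector we know. We recover sparsity by exchanging primal and dual variables. In this section, let

$$(z_j,w_j)=(x_j/U_j,\ s_j/W_j)\ \text{ for }j\notin\widehat B,\qquad(z_j,w_j)=(s_j/W_j,\ x_j/U_j)\ \text{ for }j\in\widehat B.$$

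For a strict pair, $z^*$ has support $\widehat B\triangle B^*$. However, the left side of (2) can no longer be evaluated, so we need a probe that does not rely on descent.

Call an $n$-dimensional affine space $\mathcal M\subseteq\mathbb R^n\times\mathbb R^n$ **monotone** if $(y-y')^\top(w-w')\ge0$ for any two of its points. For $p>0$, the map $(y,w)\mapsto y+pw$ is then injective on $\mathcal M$, and hence bijective.

**Lemma 9.** *Let $\mathcal M$ be monotone, $1\le k\le2n$, $\kappa\in[0,1]^n$ and $\varphi(y)=\kappa^\top y^-$. Suppose $(y^*,w^*)\in\mathcal M$, where $w^*\in[0,1]^n$ and $y^*\in[-1,1]^n$ has at most $k$ nonzero entries. Then $O(k^2\log^2n)$ linear systems suffice to find $\bar y$ with*

$$w^{*\top}\bar y+\varphi(\bar y)\le w^{*\top}y^*+\varphi(y^*)+\delta.$$

*Proof.* Let $\mathcal B=\prod_j[0,\kappa_j]$, so that $\varphi(y)=\max_{v\in\mathcal B}(-v^\top y)$. Start with $\beta=0$ and $p_j=1/n$. Repeat the following $T=\lceil Ck^2\ln^2n\rceil$ times.

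1. Find $(y,w)\in\mathcal M$ with $y=p(\beta-w)$.
2. Put $g=\beta-w$, $E=\sum_jp_jg_j^2$, $\alpha=1/\max\{1,\sqrt E\}$ and $h=\alpha g$.
3. Replace $\beta$ by $\beta-h$ clipped to $\mathcal B$. Multiply each $p_j$ by $1+\frac\delta2\min\{1,h_j^2\}$.

Return $\bar y=\sum_t\alpha_ty^t/\sum_t\alpha_t$.

Since $\sum_jp_jh_j^2\le1$, the total weight never exceeds $P=1+\delta T/2$. As $1+\theta\ge2^\theta$ on $[0,1]$, every $j$ satisfies

$$\sum_t\min\{1,(h^t_j)^2\}\le\Lambda:=\tfrac2\delta\log_2(nP).\tag{15}$$

Choose $v\in\mathcal B$ with $\varphi(\bar y)=-v^\top\bar y$, and write $\|x\|_p^2=\sum_jp_jx_j^2$. Clipping moves no coordinate away from $v$, so

$$\alpha\,y^\top(\beta-v)\le\tfrac12\big(\|\beta-v\|_p^2-\|\beta'-v\|_p^2\big)+\tfrac12\alpha^2E.$$

The weights only grow and $|\beta_j-v_j|\le1$. Hence the first terms on the right sum to at most $P/2$ over all iterations.

Put $\Delta=(y-y^*)^\top(w^*-\beta)$. Since $-\beta^\top y^*\le\varphi(y^*)$,

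$$-v^\top y+w^{*\top}(y-y^*)-\varphi(y^*)\le y^\top(\beta-v)+\Delta.$$

Multiply by $\alpha$ and sum over the iterations. It then suffices to prove

$$P/2+\sum_t\Theta_t\le0,\qquad\text{where }\Theta=\tfrac12\alpha^2E+\alpha\Delta-\alpha\delta.\tag{16}$$

Let $S=\mathrm{supp}(y^*)$. By (15), at most $k\Lambda$ iterations have $|h_j|>1$ for some $j\in S$. In these we use $\Delta\le\|y\|_1+k\le\sqrt{PE}+k$, which gives $\Theta\le\frac12+\sqrt P+k$.

In the other iterations we use monotonicity, which gives $\Delta\le-(y-y^*)^\top g=-E+y^{*\top}g$. Since $\alpha(E/2+\delta)\ge\delta$, it follows that

$$\Theta\le-\delta+\sum_{j\in S}\min\{1,|h_j|\}.$$

By (15) and Cauchy–Schwarz, the left side of (16) is at most

$$\tfrac12-\tfrac34\delta T+k\Lambda\big(1+\sqrt P+k\big)+k\sqrt{T\Lambda}.$$

As $\Lambda=O(\log n+\log C)$, this is negative for large $C$. ∎

*Proof of Theorem 2.* Fix a phase and an index $i$, and let $y=z-\frac12e_i$. All products $U_jW_j$ are equal, so by (1) the image of $\mathcal L$ in the coordinates $(y,w)$ is monotone. Each linear system in Lemma 9 has the form $x+ds=r$ with $d>0$, and so is one solve.

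Take $\kappa_i=\frac14$ and $\kappa_j=1$ otherwise, so that $\varphi(y)=\psi_i(z)$. The vector $y^*$ has at most $k+1$ nonzero entries, and $w^{*\top}z^*=0$. Lemma 9 therefore returns a vector $z$ satisfying (2).

If $z_i<\frac14$, halve the bound that scales $z_i$. Otherwise halve the bound that scales $w_i$. By Lemma 5, the bounds stay valid. Running all $i$ in parallel, Proposition 4 yields $B^*$ in the stated number of rounds.

Finally, solve $Ax=b$ with $x_j=0$ outside $B^*$. By (1), any solution has value $\mathrm{OPT}$. If the optimum is unique, then this system has $x^*$ as its only solution, since otherwise a small move from $x^*$ would give a second optimum. ∎

The proof uses $\mathcal L$ only through monotonicity. It therefore also finds the support of a strict solution of any monotone linear complementarity problem, such as the optimality conditions of a convex quadratic program.

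## 4 Faster Sequential Solving via Sparse Iterates

With both predictions available, the $n$ decisions of a phase can share one matrix. Moreover, only the large entries of that matrix matter.

Return to $z=x/U$ and $w=s/W$. For $u\in\mathbb R^n$, take the scaled point of $\mathcal L$ with $z+w=u$, and set $H(u)=z-w$. One solve evaluates $H$. Its linear part is $Q=2\Pi-I$, where $\Pi$ is the orthogonal projection onto $\{z:A(Uz)=0\}$. Thus $Q$ is symmetric and orthogonal. The vector $\xi^*=z^*-w^*$ satisfies $H(|\xi^*|)=\xi^*$.

**Lemma 10.** *For $\nu\in(0,1)$, one can find a matrix $\widetilde Q$ with $O(\nu^{-2})$ nonzero entries per column and $\max_{i,j}|\widetilde Q_{ij}-Q_{ij}|\le\nu$. This succeeds with high probability, and takes $\widetilde O(\nu^{-2})$ solves and $\widetilde O(n\nu^{-2})$ further time.*

*Proof.* We apply CountSketch to all columns at once. Hash $[n]$ into $\lceil C\nu^{-2}\log n\rceil$ buckets, with random signs. For a column $q$ and each bucket, record the signed sum of its entries. For each bit position, also record the signed sum over the bucket's indices that have this bit set. Each sum is a linear functional $\omega^\top q$, and $Q\omega$ gives its value for every column.

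Fix $j$. Since $\|q\|_2=1$, Chebyshev's inequality and a union bound show that, with probability at least $0.9$, the other indices contribute less than $\nu/4$ in absolute value to every sum for the bucket of $j$. In that event the full sum estimates $q_j$ within $\nu/4$. If $|q_j|\ge\nu$, comparing the magnitudes of the bit sums with $\nu/2$ also reveals $j$.

Repeat logarithmically many times and take median estimates. Keep each revealed index whose estimate has magnitude at least $\nu/2$. With high probability, every omitted entry has magnitude below $\nu$. Every kept entry has magnitude at least $\nu/4$, so at most $16\nu^{-2}$ are kept per column. ∎

*Proof of Theorem 3.* By Proposition 4, it suffices to implement one phase. Put

$$\widehat\xi=\frac{\min\{\widehat x,U\}}U-\frac{\min\{\widehat s,W\}}W,\qquad d^*=|\xi^*|-|\widehat\xi|,\qquad r=H(|\widehat\xi|)-\widehat\xi.$$

Validity of the bounds gives $\|\widehat\xi-\xi^*\|_1\le\zeta$, and both vectors lie in $[-1,1]^n$. Hence $\|d^*\|_1\le\zeta$, $\|d^*\|_2^2\le\zeta$ and $\|r\|_2\le2\zeta$.

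Let $\theta=1/(400\zeta)$, and compute $\widetilde Q$ with $\nu=\theta/(2\zeta)$. Obtain $\widetilde r$ from $r$ by deleting the entries of magnitude at most $\theta$. Then $\widetilde r$ and each column of $\widetilde Q$ have $O(\zeta^4)$ nonzero entries.

For each $i$, run the following iteration on a vector $d$. Its entry $d_i=\frac34-|\widehat\xi_i|$ is fixed. The remaining part $d_{-i}$ starts at zero. Repeat $T=\lceil50\zeta\rceil$ times:

1. Let $\widetilde\xi=\widehat\xi+\widetilde r+\widetilde Qd$, storing only its difference from $\widehat\xi$.
2. For $j\ne i$, move $|\widetilde\xi_j|-|\widehat\xi_j|$ toward zero by $2\theta$, stopping at zero.
3. Project the result onto the $\ell_1$ ball of radius $\zeta$ in Euclidean norm. Round toward zero to multiples of $\theta$. This is the new $d_{-i}$.

If the average of the $T$ values $\widetilde\xi_i$ is positive, halve $W_i$. Otherwise halve $U_i$.

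The vector $d$ has $O(\zeta^2)$ nonzero entries, so an iteration takes $\widetilde O(\zeta^6)$ time. A phase therefore uses $\widetilde O(\zeta^4)$ solves and $\widetilde O(\zeta^7n)$ further time.

For correctness, let $\xi=H(|\widehat\xi|+d)=\xi^*+Q(d-d^*)$ and $v=|\xi|-|\widehat\xi|$. Since $\|d\|_1\le2\zeta$, we have $\|\widetilde\xi-\xi\|_\infty\le2\theta$. So each number produced in step 2 lies between $0$ and $v_j$, within $4\theta$ of $v_j$.

Moving a number toward zero by at most $\beta$ raises its squared distance from $d^*_j$ by at most $2\beta|d^*_j|$. The projection does not increase the distance from $d^*_{-i}$. Also, $|v_j-d^*_j|\le|\xi_j-\xi^*_j|$. Writing $\Phi=\|d_{-i}-d^*_{-i}\|_2^2$ and using that $Q$ is orthogonal, we obtain

$$\Phi'\le\|\xi-\xi^*\|_2^2-(\xi_i-\xi^*_i)^2+10\theta\zeta=\Phi+\big(\tfrac34-|\xi^*_i|\big)^2-(\xi_i-\xi^*_i)^2+\tfrac1{40}.$$

If $|\xi^*_i|\le\frac12$, either halving is valid. Otherwise, sum this inequality over the iterations, starting from $\Phi\le\zeta$. The average of $(\xi_i-\xi^*_i)^2$ is at most $\frac1{16}+\frac1{40}+\frac1{50}<\frac19$. The average of $\widetilde\xi_i$ is thus within $\frac13+2\theta<\frac12$ of $\xi^*_i$, and has the same sign. So we halve the bound on the variable that is zero, which is valid.

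Taking enough repetitions in Lemma 10 for a union bound over the phases completes the proof. ∎

## 5 Conclusion

We have shown that general linear programs admit warm-starts whose iteration count is controlled by the prediction error and depends only polylogarithmically on the dimension. For a predicted solution the dependence on the error is linear, as it is for predicted flows.

Several questions are left open. Our sequential algorithm needs a dual prediction, and we do not know whether a predicted solution or basis alone can reduce total work. The exponents in Theorems 2 and 3 may well be improvable. Finally, our analysis assumes exact arithmetic and has large constants, so a practical version would need further work.
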